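\documentclass[11pt, leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Levy}{\mathcal{L}}
\newcommand{\q}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cb}{C_{\mathrm{b}}^\infty(\R^d)}
\newcommand{\Cc}{C_{\mathrm{c}}^\infty(\R^d)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the nonlocal Liouville theorem]{A short proof of the periodicity and Liouville theorems for nonlocal diffusion operators}
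\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent Let $\Levy^\mu$ be the nonlocal operator associated with a symmetric L\'evy measure $\mu$ on $\R^d\setminus\{0\}$. Alibaud, del Teso, Endal and Jakobsen showed that the bounded solutions of $\Levy^\mu[u]=0$ are exactly the bounded functions invariant under the closed group generated by $\supp(\mu)$. We prove this by a single application of the maximum principle to
$$
u(x+h)-u(x)+\eps\,u(x)^2,\qquad h\in\supp(\mu).
$$
The proof needs no compactness, propagation of maxima, iteration, semigroup or Fourier transform. The characterizations of the Liouville property follow, and the same argument covers all generators of L\'evy processes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Liouville's theorem, the only bounded harmonic functions on $\R^d$ are the constants. This note is about its counterpart for the operators
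\begin{equation}\label{def:levy}
\Levy^\mu[u](x):=\lim_{r\to0^+}\int_{|z|>r}\big(u(x+z)-u(x)\big)\dd\mu(z),
\end{equation}
where $\mu$ is an arbitrary symmetric L\'evy measure. The class contains fractional Laplacians, convolution operators and finite difference Laplacians.

\medskip

The bounded solutions of $\Levy^\mu[u]=0$ were determined by Alibaud, del Teso, Endal and Jakobsen \cite{ADEJ18}. According to their main theorem, they are the bounded functions which are periodic with respect to the closed group generated by $\supp(\mu)$. The Liouville property thus amounts to this group being $\R^d$. The case of finite measures is the theorem of Choquet and Deny \cite{ChDe60}, and the extension to all L\'evy operators is in \cite{ADEJ20}.

\medskip

Three methods are available for general $\mu$. The first extracts a limit of translates of the solution and propagates a maximum along the support \cite{ADEJ18,ADEJ20}. The second passes to the transition semigroup and invokes the Choquet--Deny theorem \cite{BeSc22}; see \cite{KiLe26} for a recent version on Lie groups. The third locates the spectrum of the solution by Wiener's Tauberian theory \cite{BeScSh24}. For unbounded solutions, which are not considered here, see also \cite{GrKw23}. The most elementary complete proof known to us is that of \cite[Section 2.2]{ADEJ20}.

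\medskip

We give a more direct proof (cf.\ Theorem \ref{thm:period}). Given a solution $u$ and a point $h\in\supp(\mu)$, we add $\eps u^2$ to the increment $v=u(\cdot+h)-u$. The image of this sum under $\Levy^\mu$ is $\eps$ times an integral of squared increments of $u$, and $v$ is one of these increments. Hence $v$ is almost zero wherever the sum is almost maximal. This gives $v\le\eps\|u\|_\infty^2$ everywhere, and $\eps$ is arbitrary. The only tools are Taylor's formula, Fubini's theorem and dominated convergence.

\medskip

The theorems below are due to the authors of \cite{ADEJ18,ADEJ20}; our contribution is the proof. Its ingredients also have a history. Studying the increment $v$ near a supremum is the starting point of \cite{ChDe60,ADEJ18,ADEJ20}. Adding a multiple of $u^2$ to a quantity built from derivatives of $u$ is Bernstein's technique \cite{Ber06}. It was adapted to kernels of fractional type in \cite{CaDiVa22,ROTLWe23}, and leads to a Liouville theorem for the fractional Laplacian in \cite{GiGo26}. Maximum principles along maximizing sequences go back to Omori and Yau \cite{Omo67,Yau75}. Closest in spirit are the arguments based on squared increments, in particular Raugi's proof of the Choquet--Deny theorem\footnote{We refer only to the abelian case in \cite{Rau04}. For the status of the nilpotent case, see \cite{KiLe26}.} \cite{Rau04} and the Liouville theorems on lattices and graphs in \cite{LiMa15,Hua19}. Those arguments run a random walk or a heat flow for a long time. We are not aware of an earlier proof of the periodicity theorem by the stationary argument given here.

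\bigskip

\noindent\textbf{Outline of the paper.} Section \ref{sec:as} fixes the setting. The periodicity theorem is proved in Section \ref{sec:period}, which ends with a comparison with the earlier proofs. Section \ref{sec:liouville} deduces the criteria for the Liouville property. Appendix \ref{sec:general} allows for diffusion, drift and nonsymmetric jumps.

\subsubsection*{General notation}

We write $a\wedge b=\min\{a,b\}$, and $B_r(x)$ is an open ball. Functions are real valued, which is no restriction since the operators are real. The space $\Cb$ consists of the smooth functions which are bounded together with all their derivatives, and $\Cc$ is the space of test functions. The support $\supp(\mu)$ is the set of $z\ne0$ all of whose neighborhoods have positive measure; its complement is $\mu$-null. Finally, $G_\mu$ is the smallest closed subgroup of $\R^d$ containing $\supp(\mu)$.

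\section{Assumptions and notion of solution}\label{sec:as}

Outside the appendix, our only assumption is the following:
\begin{equation}\label{as:mu}\tag{$\textup{A}_{\mu}$}
\begin{gathered}
\text{$\mu\ge0$ is a Radon measure on $\R^d\setminus\{0\}$, invariant under $z\mapsto-z$,}\\
\text{such that}\quad\int(|z|^2\wedge1)\dd\mu(z)<+\infty.
\end{gathered}
\end{equation}

\begin{remark}
By symmetry, \eqref{def:levy} can be written for $w\in\Cb$ as
\begin{equation}\label{eq:second}
\Levy^\mu[w](x)=\frac12\int\big(w(x+z)+w(x-z)-2w(x)\big)\dd\mu(z).
\end{equation}
Taylor's formula gives, for $p=1$ and $p=\infty$,
\begin{equation}\label{eq:taylor}
\|w(\cdot+z)+w(\cdot-z)-2w\|_p\le\big(\|D^2w\|_p|z|^2\big)\wedge\big(4\|w\|_p\big).
\end{equation}
So the integral in \eqref{eq:second} converges absolutely, and $\Levy^\mu$ maps $\Cc$ into $L^1(\R^d)$.
\end{remark}

\begin{definition}
Let $u\in L^\infty(\R^d)$.
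\begin{enumerate}[{\rm (a)}]
\item The equation $\Levy^\mu[u]=0$ holds \emph{in $\mathcal D'(\R^d)$} if $\int u\,\Levy^\mu[\psi]\dd x=0$ for every $\psi\in\Cc$.
\item For $S\subseteq\R^d$, the function $u$ is \emph{$S$-periodic} if, for each $h\in S$, we have $u(\cdot+h)=u$ almost everywhere.
\end{enumerate}
\end{definition}

\section{Periodicity by means of one auxiliary function}\label{sec:period}

\subsection{Main result and a model case}

Here is the main theorem of \cite{ADEJ18}.

\begin{theorem}[Thm.\ 4.11 in \cite{ADEJ18}]\label{thm:period}
Assume \eqref{as:mu}. A function $u\in L^\infty(\R^d)$ solves $\Levy^\mu[u]=0$ in $\mathcal D'(\R^d)$ if and only if it is $G_\mu$-periodic.
\end{theorem}

The mechanism is easiest to see on a finite difference operator.

\begin{example}[The discrete Laplacian]
Let $\mu=\sum_{i=1}^d(\delta_{e_i}+\delta_{-e_i})$ and let $u$ be a bounded pointwise solution. The functions $v=u(\cdot+e_1)-u$ and $w=v+\eps u^2$ satisfy
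$$
\eps v^2\le\Levy^\mu[w]\le2d\,(\sup w-w).
$$
Thus $v\to0$ along any maximizing sequence of $w$, and $v\le\sup w\le\eps\sup u^2$ for every $\eps>0$.
\end{example}

\subsection{Proof for general measures}

\begin{proof}[Proof of Theorem \ref{thm:period}]
\

\smallskip

\noindent\textbf{1.} \textit{Smoothing, and the ``if'' part.}

\smallskip

For $\psi\in\Cc$ we have $u*\psi\in\Cb$. By \eqref{eq:second} and Fubini's theorem, which applies because of \eqref{eq:taylor} with $p=1$,
$$
\Levy^\mu[u*\psi](x)=\int u(y)\,\Levy^\mu[\psi(x-\cdot)](y)\dd y .
$$
So $u$ is a distributional solution if and only if all the $u*\psi$ are pointwise solutions. Likewise, $u$ is $G_\mu$-periodic if and only if all the $u*\psi$ are. We may therefore assume that $u\in\Cb$.

The periods of a continuous function form a closed group, so $u$ is $G_\mu$-periodic if and only if every $h\in\supp(\mu)$ is a period. In that case the integrand in \eqref{def:levy} vanishes $\mu$-a.e., and $\Levy^\mu[u]=0$.

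\medskip

\noindent\textbf{2.} \textit{The ``only if'' part.}

\smallskip

Let $\Levy^\mu[u]=0$. Fix $h\in\supp(\mu)$ and $\eps>0$, and set
$$
v:=u(\cdot+h)-u,\qquad w:=v+\eps u^2,\qquad C:=\tfrac12\|D^2w\|_\infty .
$$
We have $\Levy^\mu[v]=0$ by translation invariance. For every $x\in\R^d$, it follows that
\begin{equation}\label{eq:key}
\begin{split}
\eps\int\big(u(x+z)-u(x)\big)^2\dd\mu(z)&=\Levy^\mu[w](x)\\
&\le\int\big(C|z|^2\big)\wedge\big(\sup w-w(x)\big)\dd\mu(z).
\end{split}
\end{equation}
The equality comes from $b^2-a^2=2a(b-a)+(b-a)^2$ with $a=u(x)$ and $b=u(x+z)$. The inequality comes from \eqref{eq:second}, \eqref{eq:taylor} and $w(x\pm z)\le\sup w$.

Choose points $x_n$ with $w(x_n)\to\sup w$. At $x=x_n$, the right-hand side of \eqref{eq:key} tends to $0$ by dominated convergence. This forces $v(x_n)\to0$. Indeed, given $\delta>0$, fix $r\in(0,|h|)$ with $r\|Du\|_\infty\le\delta$. If $|v(x_n)|\ge2\delta$, then $|u(x_n+z)-u(x_n)|\ge\delta$ for all $z\in B_r(h)$, and the left-hand side of \eqref{eq:key} is at least $\eps\delta^2\mu(B_r(h))>0$. This can happen for only finitely many $n$. Consequently,
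$$
\sup v\le\sup w=\lim_{n\to\infty}\big(v(x_n)+\eps u(x_n)^2\big)\le\eps\|u\|_\infty^2 .
$$
Letting $\eps\to0$ gives $v\le0$, and replacing $u$ by $-u$ gives $v\ge0$. So $h$ is a period of $u$.
\end{proof}

\subsection{Comparison with the earlier proofs}

Step 1 is routine, and some form of it appears in \cite{ADEJ18,ADEJ20,BeSc22}. The gain is in Step 2.

\begin{remark}
\begin{enumerate}[{\rm (a)}]
\item The proof in \cite[Section 2.2]{ADEJ20} maximizes $v$ itself. It then
\begin{enumerate}[{\rm (i)}]
\item applies the Arzel\`a--Ascoli theorem to translates of $u$, of $v$, and of the derivatives of $v$;
\item passes to the limit in the nonlocal equation;
\item proves that a maximum of the limit propagates along $\supp(\mu)$;
\item iterates this along $h,2h,3h,\dots$ and sums the increments.
\end{enumerate}
The proof in \cite{ADEJ18} has the same structure, with the propagation result quoted. None of these four steps occurs above. At a maximum of $v$, the equation controls the increments of $v$. These are second differences of $u$, so they must be summed along a long chain. At a maximum of $v+\eps u^2$, it controls the first differences of $u$, which are what we want.

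\item For probability measures, the Choquet--Deny theorem has short proofs such as the one in \cite{Rau04}. To apply it to an infinite measure $\mu$ as in \cite{BeSc22}, one needs the semigroup generated by $\Levy^\mu$ and the fact that it fixes bounded distributional solutions. Theorem \ref{thm:period} further requires a link between $\supp(\mu)$ and the supports of the transition probabilities. Inequality \eqref{eq:key} involves only $\mu$.

\item The Fourier proof in \cite[Section 1]{BeScSh24} is brief, but it quotes a theorem from Wiener's Tauberian theory and the structure of distributions supported at a point. It gives the Liouville property in terms of the symbol. For periodicity, that section refers to \cite{ADEJ20,BeSc22}.
\end{enumerate}
\end{remark}

\section{The Liouville property in terms of groups and irrational numbers}\label{sec:liouville}

We say that $\Levy^\mu$ has the \emph{Liouville property} if every $u\in L^\infty(\R^d)$ with $\Levy^\mu[u]=0$ in $\mathcal D'(\R^d)$ is a.e.\ constant. The three corollaries of this section make up Theorems 4.13 and 3.7 of \cite{ADEJ18}.

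\subsection{The density criterion}

This criterion needs no information on the structure of $G_\mu$.

\begin{corollary}\label{cor:dense}
Assume \eqref{as:mu}. Then $\Levy^\mu$ has the Liouville property if and only if $G_\mu=\R^d$, that is, $\supp(\mu)$ generates a dense subgroup.
\end{corollary}

\begin{proof}
If $G_\mu=\R^d$, bounded solutions are invariant under all translations by Theorem \ref{thm:period}, hence a.e.\ constant. Otherwise $U(x):=\dist(x,G_\mu)\wedge1$ is continuous, nonconstant and $G_\mu$-periodic. It is a bounded solution by the same theorem.
\end{proof}

\subsection{Reminder on closed subgroups}

A \emph{relative lattice} is a subgroup of $\R^d$ generated by a linearly independent, possibly empty, family of vectors. To rephrase the density criterion we use a classical fact, as in \cite{ADEJ18}.

\begin{theorem}[{cf.\ \cite[Chapter VII, \S1.2]{Bou98}}]\label{thm:groups}
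Every closed subgroup of $\R^d$ is equal, in a suitable basis, to $\R^n\times\Z^m\times\{0\}^{d-n-m}$ for some integers $n,m\ge0$ with $n+m\le d$.
\end{theorem}

\subsection{Explicit conditions on the support}

\begin{corollary}\label{cor:lattice}
Under \eqref{as:mu}, the three assertions below are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $\Levy^\mu$ does not have the Liouville property.
\item $\supp(\mu)\subseteq H+c\Z$ for a linear hyperplane $H$ and a vector $c\in\R^d$.
\item $\supp(\mu)\subseteq V+\Lambda$ for a vector subspace $V\ne\R^d$ and a relative lattice $\Lambda$ with $V\cap\operatorname{Span}_\R\Lambda=\{0\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Corollary \ref{cor:dense}, (a) means that $G_\mu\ne\R^d$. Then $n<d$ in Theorem \ref{thm:groups}, so $G_\mu\subseteq\R^{d-1}\times\Z$ in a suitable basis, which gives (b). Next, (b) implies (c) with $V=H$, and with $\Lambda=\{0\}$ if $c\in H$ and $\Lambda=c\Z$ otherwise. Finally, a set $V+\Lambda$ as in (c) is $\R^n\times\Z^m\times\{0\}^{d-n-m}$ in an adapted basis, with $n<d$. It is thus a proper closed subgroup, and (a) follows.
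\end{proof}

For real numbers $a,b\ne0$, let $\q(a,b)$ be the least positive integer $q$ such that $qb/a\in\Z$, with $\q(a,b):=+\infty$ when $b/a$ is irrational.

\begin{corollary}\label{cor:1d}
Assume \eqref{as:mu} and $d=1$. Then $\Levy^\mu$ has the Liouville property if and only if
\begin{equation}\label{eq:AL}
\sup_{b\in\supp(\mu)}\q(a,b)=+\infty\quad\text{for some }a\in\supp(\mu).
\end{equation}
\end{corollary}

\begin{proof}
By Corollary \ref{cor:lattice}, we must show that \eqref{eq:AL} fails exactly when $\supp(\mu)\subseteq c\Z$ for some $c\in\R$. This is clear if the support is empty, so assume that it is not. If $\supp(\mu)\subseteq c\Z$, then $\q(a,b)\le|a/c|$ for all $a,b\in\supp(\mu)$. Conversely, if $a\in\supp(\mu)$ and $\q(a,\cdot)$ is bounded on the support by an integer $N$, then $\supp(\mu)\subseteq\frac{a}{N!}\Z$, as observed in \cite{ADEJ18}.
\end{proof}

\appendix

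\section{General L\'evy operators}\label{sec:general}

The simplification does not depend on symmetry. To show this, we prove the periodicity theorem of \cite{ADEJ20} in the same way. There the local part is treated separately, with the heat kernel and the classical Liouville theorem. Here one argument handles both parts.

Let $\mu$ be as in \eqref{as:mu}, but not necessarily symmetric. Given vectors $b,\sigma_1,\dots,\sigma_P\in\R^d$, set
\begin{equation*}
\begin{split}
\Levy[u](x):={}&\sum_{j=1}^P(\sigma_j\cdot D)^2u(x)+b\cdot Du(x)\\
&+\int\big(u(x+z)-u(x)-z\cdot Du(x)\mathbf 1_{|z|\le1}\big)\dd\mu(z).
\end{split}
\end{equation*}
Distributional solutions are defined with the adjoint $\Levy^*$, obtained by changing $b$ into $-b$ and reflecting $\mu$. Let $V$ be the largest vector subspace contained in $G_\mu$. By Theorem \ref{thm:groups}, the set $G_\mu\setminus V$ avoids a neighborhood of the origin. We can therefore define
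$$
c_\mu:=-\int_{\{|z|\le1\}\setminus V}z\dd\mu(z),\qquad
W:=\operatorname{Span}_\R\{\sigma_1,\dots,\sigma_P,b+c_\mu\}.
$$

\begin{theorem}[Thm.\ 1.2 in \cite{ADEJ20}]\label{thm:general}
A function $u\in L^\infty(\R^d)$ solves $\Levy[u]=0$ in $\mathcal D'(\R^d)$ if and only if it is $\overline{G_\mu+W}$-periodic.
\end{theorem}

The following standard lemma takes the place of the inequality in \eqref{eq:key}.

\begin{lemma}\label{lem:max}
If $w\in\Cb$ and $w(x_n)\to\sup w$, then $\limsup_n\Levy[w](x_n)\le0$.
\end{lemma}

\begin{proof}
For every $z$, we have $\limsup_n\big(w(x_n+z)-w(x_n)\big)\le0$. For $e\in\R^d$ and $t>0$, Taylor's formula gives, uniformly in $x$,
\begin{align*}
e\cdot Dw(x)&=t^{-1}\big(w(x+te)-w(x)\big)+O(t),\\
(e\cdot D)^2w(x)&=t^{-2}\big(w(x+te)+w(x-te)-2w(x)\big)+O(t).
\end{align*}
Take $x=x_n$, and let $n\to\infty$ and then $t\to0$. Both left-hand sides have a nonpositive upper limit. Since $e$ is arbitrary, this settles the local terms and shows that $Dw(x_n)\to0$. The integrand of the nonlocal term then has a nonpositive upper limit for each $z$. It is bounded by a fixed multiple of $|z|^2\wedge1$, so Fatou's lemma applies.
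\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
As in Step 1 of the proof of Theorem \ref{thm:period}, Taylor's formula in $L^1$ and Fubini's theorem give $\Levy[u*\psi](x)=\int u\,\Levy^*[\psi(x-\cdot)]\dd y$. So we may assume that $u\in\Cb$. We claim that either side of the equivalence implies
\begin{equation}\label{eq:P}
u\text{ is $G_\mu$-periodic}\quad\text{and}\quad\sigma_j\cdot Du=0\ \text{ for all }j.
\end{equation}
This is clear if $u$ is $\overline{G_\mu+W}$-periodic. Suppose instead that $\Levy[u]=0$. Let $v$ be either $u(\cdot+h)-u$ with $h\in\supp(\mu)$, or one of the functions $\sigma_j\cdot Du$. Then $\Levy[v]=0$, and $w:=v+\eps u^2$ satisfies
$$
\Levy[w](x)=2\eps\sum_{j=1}^P\big(\sigma_j\cdot Du(x)\big)^2+\eps\int\big(u(x+z)-u(x)\big)^2\dd\mu(z).
$$
By Lemma \ref{lem:max}, both terms on the right tend to $0$ along a maximizing sequence $(x_n)$ of $w$. Hence $v(x_n)\to0$. This is immediate for $v=\sigma_j\cdot Du$, and for an increment it was shown in Step 2 of the proof of Theorem \ref{thm:period}. Thus $v\le\eps\|u\|_\infty^2$ for every $\eps>0$. The same holds for $-v$, and \eqref{eq:P} follows.

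Under \eqref{eq:P}, the second order terms of $\Levy[u]$ vanish, $u(x+z)=u(x)$ for $\mu$-a.e.\ $z$, and $z\cdot Du=0$ for $z\in V$. What remains is
$$
\Levy[u]=(b+c_\mu)\cdot Du.
$$
So $\Levy[u]=0$ if and only if \eqref{eq:P} holds and $u$ is constant in the direction $b+c_\mu$. Since the periods of $u$ form a closed group, this means that $u$ is $\overline{G_\mu+W}$-periodic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADEJ18}
N.~Alibaud, F.~del Teso, J.~Endal, and E.~R.~Jakobsen.
Characterization of nonlocal diffusion operators satisfying the Liouville theorem. Irrational numbers and subgroups of $\R^d$.
arXiv:1807.01843, 2018.

\bibitem{ADEJ20}
N.~Alibaud, F.~del Teso, J.~Endal, and E.~R.~Jakobsen.
The Liouville theorem and linear operators satisfying the maximum principle.
\emph{J. Math. Pures Appl.}, 142:229--242, 2020. arXiv:1907.02495.

\bibitem{BeSc22}
D.~Berger and R.~L.~Schilling.
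On the Liouville and strong Liouville properties for a class of non-local operators.
\emph{Math. Scand.}, 128(2):365--388, 2022. arXiv:2101.01592.

\bibitem{BeScSh24}
D.~Berger, R.~L.~Schilling, and E.~Shargorodsky.
The Liouville theorem for a class of Fourier multipliers and its connection to coupling.
\emph{Bull. Lond. Math. Soc.}, 56, 2024. arXiv:2211.08929.

\bibitem{Ber06}
S.~Bernstein.
Sur la g\'en\'eralisation du probl\`eme de Dirichlet.
\emph{Math. Ann.}, 62:253--271, 1906, and 69:82--136, 1910.

\bibitem{Bou98}
N.~Bourbaki.
\emph{General Topology. Chapters 5--10}.
Springer, Berlin, 1998.

\bibitem{CaDiVa22}
X.~Cabr\'e, S.~Dipierro, and E.~Valdinoci.
The Bernstein technique for integro-differential equations.
\emph{Arch. Ration. Mech. Anal.}, 243, 2022. arXiv:2010.00376.

\bibitem{ChDe60}
G.~Choquet and J.~Deny.
Sur l'\'equation de convolution $\mu=\mu*\sigma$.
\emph{C. R. Acad. Sci. Paris}, 250:799--801, 1960.

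\bibitem{GiGo26}
G.~Giovannardi and A.~Goffi.
Nonlocal Liouville theorems through the lens of maximum principles and $L^p$ contractivity, via parabolic regularizing effects.
arXiv:2612.44603, 2026.

\bibitem{GrKw23}
T.~Grzywny and M.~Kwa\'snicki.
Liouville's theorems for L\'evy operators.
arXiv:2301.08540, 2023.

\bibitem{Hua19}
B.~Hua.
Liouville theorem for bounded harmonic functions on manifolds and graphs satisfying non-negative curvature dimension condition.
\emph{Calc. Var. Partial Differential Equations}, 58, 2019. arXiv:1702.00961.

\bibitem{KiLe26}
S.~Killick and D.~Lee.
A Liouville theorem for L\'evy operators on nilpotent and compact Lie groups.
arXiv:2611.19392, 2026.

\bibitem{LiMa15}
G.~Lippner and D.~Mangoubi.
Harmonic functions on the lattice: absolute monotonicity and propagation of smallness.
\emph{Duke Math. J.}, 164, 2015. arXiv:1312.4550.

\bibitem{Omo67}
H.~Omori.
Isometric immersions of Riemannian manifolds.
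\emph{J. Math. Soc. Japan}, 19:205--214, 1967.

\bibitem{Rau04}
A.~Raugi.
A general Choquet--Deny theorem for nilpotent groups.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 40(6):677--683, 2004.

\bibitem{ROTLWe23}
X.~Ros-Oton, C.~Torres-Latorre, and M.~Weidner.
Semiconvexity estimates for nonlinear integro-differential equations.
arXiv:2306.16751, 2023.

\bibitem{Yau75}
S.-T.~Yau.
Harmonic functions on complete Riemannian manifolds.
\emph{Comm. Pure Appl. Math.}, 28:201--228, 1975.

\end{thebibliography}

\end{document}
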